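\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\let\e=\varepsilon
\let\d=\delta
\let\a=\alpha
\let\o=\omega

\begin{document}
\title[The Neumann sieve between two thin films]
{The Neumann sieve between two thin films: all exponents and all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the $\Gamma$-limit of the energy of two $n$-dimensional films of
thickness $\d$, joined along $\e$-periodically distributed balls of radius $r$.
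The energy density may have any growth exponent $1<p<\infty$, and no relation
between $\d$ and $\e$ is assumed. A single quantity, the resistance of a cell,
decides whether the limit membranes are glued, independent, or coupled by an
interfacial energy. We give a formula for this energy in every regime. For
$p=n-1$, the case left open by Ansini, Babadjian and Zeppieri, it is an infimal
convolution of an $n$-dimensional capacitary density and two convex densities of
logarithmic origin.
\end{abstract}

{\small\noindent\textsc{Keywords}: $\Gamma$-convergence, thin films, Neumann
sieve, critical exponent, infimal convolution.

\noindent{\it Mathematics Subject Classification:} 49J45, 74K15, 74K35, 35B27.}

\section{Introduction}

When two films adhere only on many small spots, they can separate elsewhere at a
finite elastic cost. In the limit this cost becomes an interfacial energy, of the
kind postulated in the debonding model of Bhattacharya, Fonseca and Francfort
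\cite{BhFF}.

Let $d:=n-1$ and let $\o\subset\Rb^d$ be bounded and open. The layers
$\o\times(0,\d)$ and $\o\times(-\d,0)$ are joined along the $d$-dimensional balls
of radius $r$ centred at the points of $\e\mathbb Z^d$. On the resulting domain
we consider the energy
\[
\frac1\d\int W(Du)\,dx ,
\]
where $u$ takes values in $\Rb^m$ and $W$ has growth of order $p$.

Ansini \cite{A} studied the cases $\d=1$ and $\d=\e$, following the method of
Ansini and Braides \cite{AB}. Ansini, Babadjian and Zeppieri \cite{ABZ} computed
the $\Gamma$-limit for $\d\ll\e$, assuming $W(0)=0$ and $1<p<n-1$. They found three
regimes, according to the limit $\ell$ of $r/\d$. They left open the case $p=n-1$,
which includes quadratic growth in three dimensions. Recently Ba\c{s}tu\u{g}
\cite{Ba} treated random holes for the scalar Dirichlet integral. For $n=3$ his
result requires $\log(\e/r)\ll\d/r$; he points out that two-dimensional effects
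enter when this fails.

In this paper we treat every $n\ge2$, every $1<p<\infty$ and all vanishing rates
of the three parameters, without assuming $W(0)=0$. The behaviour is governed by
the \emph{resistance}
\[
\int_r^\e\Big(\frac{\d\,\e^d}{\sigma^{d-1}\min\{\sigma,\d\}}\Big)^{\frac1{p-1}}d\sigma .
\]
By Theorem \ref{T1}, the limit membranes are glued if it vanishes and independent
if it diverges. In between, a term $\int_\o\varphi(u^+-u^-)$ appears. Theorem
\ref{T2} identifies $\varphi$. Beyond the range $p<n-1$ the picture is as follows.

\smallskip
(1) If $p=n-1$, the resistance has two parts, measured by
\[
a=\lim\e^{\frac d{d-1}}\,|\log\max\{r,\d\}|,\qquad b=\lim(\d\e^d/r)^{\frac1{d-1}}.
\]
The first comes from the membranes, the second from an $n$-dimensional
neighbourhood of the hole. Upper membrane, hole and lower membrane act in series:
\[
\varphi(z)=\min_{z^+,z^-}\Big\{a^{1-p}\big(h(z^+)+h(z^-)\big)
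+b^{1-p}\varphi^{(0)}(z-z^++z^-)\Big\}.
\]
Here $\varphi^{(0)}$ is a capacitary density, and $h$ is convex and positively
$p$-homogeneous for every $W$. The three regimes are $a=0<b$, $b=0<a$ and $a,b>0$;
they are not distinguished by $\ell$. For $n=3$ and
$W(F)={\rm dist}^2(F,SO(3))$ we obtain $\varphi(z)=|z|^2/(a/\pi+b/2)$. The regime
of \cite{Ba} in three dimensions is $a=0$.

(2) If $n-1<p<n$, only the hole contributes, and $\varphi$ is a multiple of
$\varphi^{(0)}$.

(3) If $p=n$, the critical radius is exponentially small, and $\varphi$ is an
infimal convolution of two convex half-space densities.

(4) If $p>n$, the membranes are glued, however small the holes are.
\smallskip

Our proof of $\Gamma$-convergence uses the joining technique of \cite{AB,A,ABZ},
which goes back to De Giorgi. Logarithmic densities were obtained for Dirichlet
perforations by Sigalotti \cite{S}; see also \cite{BS}. Decompositions into many
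concentric annuli are used by Braides and Brusca \cite{BB} and by Brusca
\cite{Br}. Brusca and Fusco \cite{BF} proved that Sigalotti's density is convex
for homogeneous integrands. Here $W$ need not be homogeneous, even asymptotically,
and the annuli have positive thickness. We handle both difficulties by averaging
\emph{Legendre transforms} of annulus energies over all scales. Such an average
cannot be avoided: the blow-down $g$ of $W$ at scale $1/r$, which determines the
formulas of \cite{ABZ}, no longer determines $\varphi$ (Remark \ref{counter}).

Section \ref{S2} fixes the notation and Section \ref{S3} states the results.
Section \ref{S4} collects the tools, and Section \ref{S5} studies the cell
problems. Theorem \ref{T1} is proved in Section \ref{S6} and Theorem \ref{T2} in
Section \ref{S7}.

\section{Notation}\label{S2}

Throughout, $n\ge2$, $m\ge1$, $d=n-1$, $1<p<\infty$ and $q:=1/(p-1)$. We write
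$x=(x_\a,x_n)$, and $F=(\overline F|F_n)$ for $F\in\Rb^{m\times n}$. The ball of
radius $s$ in $\Rb^k$ centred at $0$ is $B^k_s$, and $|U|$ is the Lebesgue measure
of $U$. For $U\subset\Rb^d$ we set $U^{+\d}=U\times(0,\d)$ and
$U^{-\d}=U\times(-\d,0)$. Functions are $\Rb^m$-valued unless stated otherwise.

We denote by $\Q f$ the quasiconvex envelope of $f$, and we put
$\overline f(\overline F)=\inf_{F_n}f(\overline F|F_n)$. For a function $f$ on
$\Rb^m$, its Legendre transform is $f^*(\xi)=\sup_z(\xi\cdot z-f(z))$. Constants
$c$ depend only on $n,m,p$ and the constant $\beta$ below, and $\asymp$ means
comparability up to such constants. Constants $C$ may depend on other fixed data,
but not on the index $j$. We usually omit $j$ from $\e_j,\d_j,r_j,\rho_j,L_j$.

\section{Statements of the main results}\label{S3}

Let $\o\subset\Rb^d$ be bounded and open with $|\partial\o|=0$. Let
$W:\Rb^{m\times n}\to[0,+\infty)$ be a Borel function such that
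\begin{equation}\label{growth}
\beta^{-1}|F|^p-\beta\le W(F)\le\beta(1+|F|^p).
\end{equation}
Let $\e_j,\d_j\to0^+$ and $0<r_j\le\e_j/2$. With $x_i=\e i$, $i\in\mathbb Z^d$, set
\[
\Omega_j=\o^{+\d}\cup\o^{-\d}\cup\Big(\Big(\o\cap\bigcup_i(x_i+B^d_r)\Big)\times\{0\}\Big),
\qquad \F_j(u)=\frac1\d\int_{\Omega_j}W(Du)\,dx
\]
for $u\in W^{1,p}(\Omega_j)$, and $\F_j=+\infty$ otherwise. As in \cite{ABZ},
$\Gamma$-limits refer to the following convergence.

\begin{defi}
We write $u_j\to(u^+,u^-)\in L^p(\o)^2$ if
$\frac1\d\int_{\o^{\pm\d}}|u_j-u^\pm|^p\,dx\to0$.
\end{defi}

Define
\[
\mu_j(\sigma)=\frac{\sigma^{d-1}\min\{\sigma,\d\}}{\d\e^d},\qquad
\R_j(s,t)=\int_s^t\mu_j(\sigma)^{-q}\,d\sigma,\qquad \R_j=\R_j(r,\e).
\]
Let $W_0=\Q\overline W$ be the membrane density of Le Dret and Raoult \cite{LR},
and set
\[
\mathcal M(u^+,u^-)=\int_\o\big(W_0(Du^+)+W_0(Du^-)\big)\,dx_\a
\]
on $W^{1,p}(\o)^2$, and $\mathcal M=+\infty$ elsewhere.

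\begin{thm}[$\Gamma$-convergence]\label{T1}
Suppose that $\R_j\to\R\in[0,+\infty]$.
\begin{itemize}
\item[(i)] If $\R=0$, then $(\F_j)$ $\Gamma$-converges to the functional equal to
$\mathcal M$ if $u^+=u^-$ and to $+\infty$ otherwise.
\item[(ii)] If $\R=+\infty$, then $(\F_j)$ $\Gamma$-converges to $\mathcal M$.
\item[(iii)] If $0<\R<+\infty$, then a subsequence of $(\F_j)$ $\Gamma$-converges to
\begin{equation}\label{limit}
\mathcal M(u^+,u^-)+\int_\o\varphi(u^+-u^-)\,dx_\a ,
\end{equation}
where $\varphi$ is locally Lipschitz and $\varphi(z)\asymp\R^{1-p}|z|^p$.
\end{itemize}
\end{thm}

To read off the critical scales, set
\begin{align*}
&L_j=|\log\max\{r,\d\}|, && a_j=\e^{dq}L_j, && b_j=(\d\e^d/r)^q &&\text{if }p=n-1,\\
&L_j=|\log r|, && a_j=(\d\e^d)^qL_j, && b_j=0 &&\text{if }p=n.
\end{align*}
Splitting the integral $\R_j$ at $\sigma=\d$, we find
\begin{equation}\label{scales}
\begin{array}{ll}
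\R_j\asymp\big(\e^dr^{p-d}\max\{1,\d/r\}\big)^q & \text{if }p<n-1,\\[2pt]
\R_j=a_j+(n-2)b_j+o(1) & \text{if }p=n-1,\\[2pt]
\R_j=\frac{p-1}{n-p}\,(\d\e^dr^{p-n})^q+o(1) & \text{if }n-1<p<n,\\[2pt]
\R_j=a_j+o(1) & \text{if }p=n,\\[2pt]
\R_j=o(1) & \text{if }p>n.
\end{array}
\end{equation}
Indeed, with $\hat\d=\min\{\e,\d\}$, the terms discarded for $p\ge d$ are
controlled by $(\d\e^d\hat\d^{p-n})^q$, $\e^{dq}|\log\e|$ and
$\hat\d^q|\log\hat\d|$, which all vanish. In particular, if $n-1<p<n$ and $\R>0$,
then $r/\d\to0$.

We now introduce the densities entering $\varphi$.

\smallskip\noindent\emph{Capacitary densities.} Set
$W_\lambda(F)=\lambda^{-p}\Q W(\lambda F)$. For $p<n$ consider the limits
\begin{equation}\label{data1}
g=\lim_jW_{1/r_j},\qquad \ell=\lim_j\frac r\d,\qquad
\kappa=\begin{cases}\lim_j r^{n-p}/(\d\e^d)&\text{if }\ell=0,\\
\lim_j r^{d-p}/\e^d&\text{if }\ell>0.\end{cases}
\end{equation}
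Let $K=\{(x_\a,0):|x_\a|\ge1\}$, and define
\begin{align*}
\varphi^{(0)}(z)&=\inf\int_{\Rb^n\setminus K}g(D\zeta)\,dx,\\
\varphi^{(\ell)}(z)&=\inf\int_{(\Rb^d\times(-1,1))\setminus K}
g(D_\a\zeta\,|\,\ell D_n\zeta)\,dx\qquad(0<\ell<\infty),\\
\varphi^{(\infty)}(z)&=\inf\Big\{\int_{\Rb^d}\big(\Q\overline g(D\zeta^+)
+\Q\overline g(D\zeta^-)\big)dx_\a:\ \zeta^+=\zeta^-\text{ in }B^d_1\Big\}.
\end{align*}
Competitors are of class $W^{1,p}$ on bounded parts of their domain. Outside a
bounded set they equal $z$ on the upper side and $0$ on the lower side.

\smallskip\noindent\emph{Logarithmic densities.} If $p=n-1$, let $V=W_0$ and
$\mathcal C^\pm=\Rb^d$. If $p=n$, let $V=\Q W$ and
$\mathcal C^\pm=\{x\in\Rb^n:\pm x_n>0\}$. In both cases $\mathcal C^\pm$ has
dimension $p$. Put $V_\lambda=\lambda^{-p}V(\lambda\,\cdot)$,
$U_T^\pm=\mathcal C^\pm\cap\{1<|y|<e^T\}$ and
\[
h^\pm_T(\lambda,z)=\frac1T\min\Big\{\int_{U^\pm_T}V_\lambda(Dw)\,dy:\
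w=0\text{ on }|y|=1,\ w=Tz\text{ on }|y|=e^T\Big\}.
\]
Taking Legendre transforms in $z$, consider the limits
\begin{equation}\label{data2}
a=\lim_ja_j,\qquad b=\lim_jb_j,\qquad
M^\pm_T(\xi)=\lim_j\frac1{L_j}\int_0^{L_j}(h_T^\pm)^*(e^t,\xi)\,dt\quad(T=2,3,\dots).
\end{equation}
The limits \eqref{data1} and \eqref{data2} exist along a subsequence, because the
functions involved are locally bounded and locally equi-Lipschitz.

\begin{thm}[Representation formulas]\label{T2}
Let $0<\R<+\infty$, so that $p\le n$. Along any subsequence for which the limits
used below exist, $(\F_j)$ $\Gamma$-converges to \eqref{limit}, with $\varphi$ as
follows.
\begin{itemize}
\item[(i)] If $p<n$ and $p\ne n-1$, then $\varphi=\kappa\varphi^{(\ell)}$. Here
$\ell=0$ whenever $p>n-1$.
\item[(ii)] Let $p\in\{n-1,n\}$. If $a>0$, the limits
$h^\pm=\lim_{T\to\infty}(M_T^\pm)^*$ exist, and they are convex and positively
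$p$-homogeneous. Moreover
\begin{equation}\label{series}
\varphi(z)=\min_{z^+,z^-\in\Rb^m}\Big\{a^{1-p}\big(h^+(z^+)+h^-(z^-)\big)
+b^{1-p}\varphi^{(0)}(z-z^++z^-)\Big\}.
\end{equation}
If $a=0$, this means $\varphi=b^{1-p}\varphi^{(0)}$. If $b=0$, the last term is
replaced by the constraint $z^+-z^-=z$. For $p=n-1$ one has $h^+=h^-$.
\item[(iii)] In {\rm(ii)}, assume also that $a>0$ and that $W_\lambda\to g$ as
$\lambda\to\infty$. Put $V^\infty=\Q\overline g$ if $p=n-1$ and $V^\infty=g$ if
$p=n$. Then the limits $M_T^\pm$ exist without extraction, and
\begin{equation}\label{hom}
h^\pm(z)=\lim_{T\to\infty}T^{p-1}\min\Big\{\int_{U_T^\pm}V^\infty(Dw)\,dy:\
w=0\text{ on }|y|=1,\ w=z\text{ on }|y|=e^T\Big\}.
\end{equation}
If $V^\infty$ is convex and $\Sigma^\pm=\mathcal C^\pm\cap\{|y|=1\}$, then
\begin{equation}\label{cell}
h^\pm(z)=\min_{v\in W^{1,p}(\Sigma^\pm)}\int_{\Sigma^\pm}
V^\infty(z\otimes y+\nabla_\Sigma v)\,d\mathcal H^{p-1}(y).
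\end{equation}
\end{itemize}
\end{thm}

For $p<n-1$, part (i) recovers the formulas of \cite{ABZ}, written with
competitors that are constant near infinity.

\begin{cor}\label{cor}
Let $n=3$, $p=2$ and $W_\lambda(F)\to|F|^2$; for instance $W(F)=|F|^2$, or $m=3$
and $W(F)={\rm dist}^2(F,SO(3))$. Suppose that
\[
\frac{\e^2}\pi\,|\log\max\{r,\d\}|+\frac{\d\e^2}{2r}\longrightarrow\varrho\in(0,+\infty).
\]
Then the whole sequence $(\F_j)$ $\Gamma$-converges to
$\mathcal M(u^+,u^-)+\varrho^{-1}\int_\o|u^+-u^-|^2\,dx_\a$.
\end{cor}

\section{Preliminary results}\label{S4}

\subsection{Relaxation and stability}
We use four standard facts. Let $U$ be bounded and open, and let $f$ be Borel with
$0\le f\le C(1+|F|^p)$. For the first three see \cite{AF} and
\cite[Chapters 2, 8, 9]{D}.
\begin{itemize}
\item[(F1)] For $u\in W^{1,p}(U)$ there are $u_k\in u+W_0^{1,p}(U)$ with $u_k\to u$
in $L^p$ and $\int_Uf(Du_k)\to\int_U\Q f(Du)$.
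\item[(F2)] If $f$ is quasiconvex, $\int_Uf(Du)$ is sequentially weakly lower
semicontinuous in $W^{1,p}$.
\item[(F3)] If $f$ is quasiconvex, $|f(F)-f(G)|\le C(1+|F|+|G|)^{p-1}|F-G|$.
\item[(F4)] If $f$ is continuous and satisfies \eqref{growth}, $U\subset\Rb^d$ and
$v\in W^{1,p}(U)$, then
$\inf_{\nu\in C_c^\infty(U)}\int_Uf(Dv|\nu)=\int_U\overline f(Dv)$. This follows
from measurable selection and density.
\end{itemize}
Applying (F1) in each layer, we see that replacing $W$ by $\Q W$ does not change
the $\Gamma$-limits. It does not change $W_0$ either: if $f$ is quasiconvex on
$\Rb^{m\times d}$, then $F\mapsto f(\overline F)$ is quasiconvex, so it lies below
$W$ if and only if it lies below $\Q W$. \emph{From now on $W$ is quasiconvex.}

\begin{lemma}\label{stab}
Let $f_j$ be continuous, with $0\le f_j\le C(1+|F|^p)$, and let $f_j\to f$ locally
uniformly. If $U$ is a bounded Lipschitz domain and $w_j\rightharpoonup w$ in
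$W^{1,p}(U)$, then
\[
\liminf_j\int_Uf_j(Dw_j)\ge\int_U\Q f(Dw).
\]
If also $f_j\ge C^{-1}|F|^p-C$, then $\Q f_j\to\Q f$ and
$\overline{f_j}\to\overline f$ locally uniformly.
\end{lemma}

\begin{proof}
By the decomposition lemma \cite[Lemma 1.2]{FMP}, along a subsequence there are
$v_j\rightharpoonup w$ such that $(|Dv_j|^p)$ is equi-integrable and
$|\{Dv_j\ne Dw_j\}|\to0$. Hence
\[
\int_Uf_j(Dw_j)\ge\int_Uf_j(Dv_j)-o(1)=\int_Uf(Dv_j)-o(1),
\]
and (F2) applies to $\Q f\le f$. Now assume coercivity, and write $\Q f_j(F)$ as
an infimum on the unit cube with affine boundary values. The inequality just
proved gives $\liminf\Q f_j\ge\Q f$, and fixed test functions give
$\limsup\Q f_j\le\Q f$. The convergence is locally uniform by (F3). Finally, for
bounded $\overline F$ the infimum defining $\overline{f_j}(\overline F)$ may be
restricted to a fixed ball.
\end{proof}

\subsection{Poincar\'e inequalities across scales}
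Let $D_s=B^n_s$ if $s\le\d$, and $D_s=B_s^d\times(-\d,\d)$ if $s>\d$. Put
\begin{gather*}
D_s^\pm=D_s\cap\{\pm x_n>0\},\qquad S_s^\pm=\partial D_s\cap\{0<\pm x_n<\d\},\\
\Lambda_s^\pm=\{s/2<|x_\a|<3s/4,\ 0<\pm x_n<\min\{s/2,\d\}\}
\subset D_s^\pm\setminus D_{s/2}.
\end{gather*}
We denote by $\av u_s^\pm$ the mean of $u$ on $\Lambda_s^\pm$, and we set
\[
E_j(u;U)=\frac1{\d\e^d}\int_UW(Du)\,dx,\qquad
\D_j(u;U)=\frac1{\d\e^d}\int_U|Du|^p\,dx .
\]
Note that $|\Lambda_s^\pm|\asymp|D_s|\asymp\d\e^ds\mu_j(s)$ and
\begin{equation}\label{doubling}
\R_j(s/2,s)\asymp\R_j(s,2s)\asymp s\mu_j(s)^{-q}.
\end{equation}

\begin{lemma}\label{poinc}
Let $0<s<t$ and $Y=(-\e/2,\e/2)^d$. In {\rm(i)--(iii)}, $u$ is of class $W^{1,p}$
on the set appearing on the right.
\begin{itemize}
\item[(i)] $|\av u^\pm_t-\av u_s^\pm|^p\le c\,\R_j(s,t)^{p-1}\D_j(u;D_t^\pm)$.
\item[(ii)] $|\av u^+_r-\av u_r^-|^p\le c\,\R_j(r,2r)^{p-1}\D_j(u;D_r)$.
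\item[(iii)] If $s\le\e/2$, then
\[
\frac1{\d\e^d}\int_{Y^{\pm\d}}|u-\av u_s^\pm|^p\,dx
\le c\big(\e^p+\d^p+\R_j(s,\e)^{p-1}\big)\D_j(u;Y^{\pm\d}).
\]
\item[(iv)] There is a Lipschitz function $\psi:\Rb^n\to[0,1]$, equal to $0$ for
$|x|\le s$ and to $1$ for $|x|\ge t$, with
$\D_j(\psi;\{|x_n|<\d\})\le c\,\R_j(s,t)^{1-p}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The mean $f(\sigma)=\av u_\sigma^\pm$ is the average of
$u(\sigma y_\a,\min\{\sigma/2,\d\}y_n)$ over a fixed bounded set. So $|f'(\sigma)|$
is at most $c$ times the mean of $|Du|$ on $\Lambda_\sigma^\pm$, and
\[
\mu_j(\sigma)|f'(\sigma)|^p\le c\,\sigma^{-1}\D_j(u;\Lambda^\pm_\sigma).
\]
A point $x$ lies in $\Lambda_\sigma^\pm$ only if $4|x_\a|/3<\sigma<2|x_\a|$. Hence
$\int_s^t\mu_j|f'|^p\le c\,\D_j(u;D_t^\pm)$, and H\"older's inequality gives (i).

(ii) After rescaling $D_r$ to a fixed ball or cylinder, Poincar\'e's inequality
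bounds the left side by $cr^p|D_r|^{-1}\int_{D_r}|Du|^p$. Use \eqref{doubling}.

(iii) By (i) we may take $s=\e/2$. Consider the upper layer, and let
$\D=\D_j(u;Y^{+\d})$ and $\eta=\min\{\e/4,\d\}$. The set $\Lambda^+_{\e/2}$ fills a
fixed fraction of $Y\times(0,\eta)$. So the $p$-th power of the difference of the
means on these two sets is at most $c\e^p(\d/\eta)\D\le c(\e^p+\d^p)\D$.
Integrating in $x_n$, the means on $Y\times(0,\eta)$ and on $Y^{+\d}$ differ by at
most $\d\D^{1/p}$. Poincar\'e's inequality on $Y^{+\d}$ completes the proof.

(iv) Take $\psi=\R_j(s,|x|)/\R_j(s,t)$ for $s<|x|<t$, and note that
$\{|x|=\sigma,\ |x_n|<\d\}$ has area at most $c\,\d\e^d\mu_j(\sigma)$.
\end{proof}

\subsection{A joining lemma}
We call $s$ a \emph{cutting radius} if $2s\le\d$, or if $d\ge2$ and $s>2\d$. The
shell $A_s^\pm=D^\pm_{2s}\setminus\overline{D_{s/2}}$ is then a connected
spherical half-shell or a connected annular cylinder.

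\begin{lemma}\label{join}
Let $s$ be a cutting radius and $u\in W^{1,p}(A_s^\pm)$. There is $w$ with $w=u$
near $S^\pm_{s/2}\cup S_{2s}^\pm$, $w=\av u_s^\pm$ on $S_s^\pm$,
$|w-u|\le|u-\av u_s^\pm|$, and $\D_j(w;A_s^\pm)\le c\,\D_j(u;A_s^\pm)$.
\end{lemma}

\begin{proof}
Take $w=u+\chi(\av u^\pm_s-u)$, where $\chi$ is a cut-off function equal to $1$ on
$S_s^\pm$ with $|D\chi|\le c/s$. Rescaling to a fixed domain gives
$\int_{A_s^\pm}|u-\av u_s^\pm|^p\le cs^p\int_{A_s^\pm}|Du|^p$.
\end{proof}

We call this modification \emph{cutting at $s$}. It increases $E_j$ by at most
$c\,\D_j(u;A_s^\pm)+c|A_s^\pm|/(\d\e^d)$. The shells of $s,4s,\dots,4^{k-1}s$ are
disjoint, so one of them carries at most $1/k$ of their total integral $\D_j$.

\section{The energy near the connecting zones}\label{S5}

Let $\R>0$. We call a sequence $(\rho_j)$ \emph{admissible} if
\[
\rho/\e\to0,\qquad\R_j(\rho,\e)\to0,
\]
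and either $\rho/\d\to0$, or $d\ge2$ and $\rho/\d\to\infty$. By \eqref{doubling},
$\R_j(4^{-k}\rho,\e)\to0$ for each fixed $k$. Thus $\rho/r\to\infty$, and
$4^{-k}\rho$ is a cutting radius for large $j$. We put $\theta_j=(\rho/\e)^d$.
Since $|D_{2\rho}|\le c\,\d\e^d\theta_j$, regions of $D_{2\rho}$ where a function
is constant contribute at most $c\theta_j=o(1)$ to $E_j$.

Admissible sequences exist after an extraction. Indeed, for $0<\eta<1$,
\[
\R_j(\eta\e,\e)\le\e\big(\eta^{-d}\max\{\e,\d\}\big)^q\to0,
\]
and for $d=1$ the same bound holds for $\R_j(\eta\hat\d,\e)$. We may assume that
$\d/\e$ has a limit in $[0,+\infty]$. With $\eta_j\to0$ slowly, take
$\rho=\eta_j\e$ if $d\ge2$ and $\rho=\eta_j\hat\d$ if $d=1$.

For $s>r$, let $X_s(z)$ consist of the functions in $W^{1,p}(D_s^+\cup D_s^-)$
whose traces agree on $B^d_r\times\{0\}$, and which equal $z$ on $S_s^+$ and $0$
on $S_s^-$. Define
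\begin{align*}
\Phi_j(s;z)&=\min\{E_j(u;D_s^+\cup D_s^-):u\in X_s(z)\},\qquad
\varphi_j=\Phi_j(\rho;\cdot),\\
\Psi_j^\pm(t,s;z)&=\min\{E_j(u;D_s^\pm\setminus D_t):
u=0\text{ on }S_t^\pm,\ u=z\text{ on }S_s^\pm\}\qquad(t<s).
\end{align*}

\begin{lemma}\label{bounds}
If $r<s\le\e/2$, then
\begin{gather*}
c^{-1}\R_j^{1-p}|z|^p-c(s/\e)^d\le\Phi_j(s;z)\le c\,\R_j(r,s)^{1-p}|z|^p+c(s/\e)^d,\\
|\Phi_j(s;z)-\Phi_j(s;z')|\le C(1+|z|+|z'|)^{p-1}|z-z'|,
\end{gather*}
where $C$ depends only on $n,m,p,\beta$ and a positive lower bound for $\R_j(r,s)$.
If $2t<s$, the upper bound and the Lipschitz estimate also hold for
$\Psi_j^\pm(t,s;\cdot)$, with $\R_j(2t,s)$ in place of $\R_j(r,s)$.
\end{lemma}

\begin{proof}
Extend $u\in X_s(z)$ by constants. Then $z=\av u^+_{2s}-\av u^-_{2s}$, so Lemma
\ref{poinc}(i),(ii) and \eqref{growth} give the lower bound. Let $\psi$ be the
function of Lemma \ref{poinc}(iv) for the radii $r,s$, and let $\psi^+$ equal
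$\psi$ above the sieve and $0$ below. The competitor $z\psi^+$ gives the upper
bound. For the Lipschitz estimate, add $(z'-z)\psi^+$ to a minimizer for $z$, and
use (F3), H\"older's inequality and the upper bound. For $\Psi_j^\pm$ use the radii
$2t,s$.
\end{proof}

Let $Y_i=x_i+Y$, $Z_j=\{i:Y_i\subset\o\}$ and $\o_j=\bigcup_{i\in Z_j}Y_i$. Then
$|\o\setminus\o_j|\to0$. We write $\av u^\pm_{i,s}$ for the means centred at
$(x_i,0)$.

\begin{lemma}[Discrete approximation]\label{discrete}
Let $u_j\to(u^+,u^-)$ with $\frac1\d\int_{\o^{\pm\d}}|Du_j|^p\le C$. Choose radii
$s_i\in[\underline s_j,\e/2]$, where $\R_j(\underline s_j,\e)\to0$. Set
$y_j^\pm=\sum_{i\in Z_j}\av{u_j}^\pm_{i,s_i}\chi_{Y_i}$. Then
\[
\frac1\d\int_{\o_j^{\pm\d}}|u_j-y_j^\pm|^p\,dx\to0
\qquad\text{and}\qquad y_j^\pm\to u^\pm\text{ in }L^p(\o).
\]
\end{lemma}

\begin{proof}
Multiply Lemma \ref{poinc}(iii) by $\e^d$ and sum over $Z_j$. The second assertion
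follows from the first.
\end{proof}

\section{The $\Gamma$-convergence result}\label{S6}

\begin{prop}\label{gamma}
Let $\R\in(0,+\infty]$, let $(\rho_j)$ be admissible, and suppose that
$\varphi_j\to\varphi$ locally uniformly. Then $(\F_j)$ $\Gamma$-converges to
\eqref{limit}.
\end{prop}

\subsection{The liminf inequality}
If $v_j\to(u^+,u^-)$ with bounded energy in each layer, then $v_j(x_\a,\d x_n)$
converges weakly in $W^{1,p}$ on each rescaled layer. Hence $u^\pm\in W^{1,p}(\o)$.
Since $W(F)\ge W_0(\overline F)$, (F2) gives
\begin{equation}\label{layers}
\liminf_j\frac1\d\int_{\o^{+\d}\cup\o^{-\d}}W(Dv_j)\,dx\ge\mathcal M(u^+,u^-).
\end{equation}

Let $u_j\to(u^+,u^-)$. We may assume that $\F_j(u_j)$ has a finite limit. Fix $k$.
In each cell $i\in Z_j$, cut $u_j$ on both sides at a radius
$s_i\in\{4^{-1}\rho,\dots,4^{-k}\rho\}$ whose two shells carry the least integral
$\D_j$. For large $j$ the shells do not meet the holes. The resulting function
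$w_j\in W^{1,p}(\Omega_j)$ satisfies
\[
\F_j(w_j)\le\F_j(u_j)+C/k+o(1),
\]
with $C$ independent of $k$.

Let $y_j^\pm$ be as in Lemma \ref{discrete}. Define $v_j$ as $y_j^\pm$ in the sets
$(x_i,0)+D_{s_i}^\pm$, and as $w_j$ elsewhere. Then $v_j$ is of class $W^{1,p}$ in
each layer and has bounded energy. It converges to $(u^+,u^-)$, because
$|v_j-u_j|\le|u_j-y_j^\pm|$ on $\o_j^{\pm\d}$ and $v_j=u_j$ elsewhere.

Now restrict $w_j$ to $(x_i,0)+D_{s_i}$, subtract $\av{u_j}^-_{i,s_i}$, and extend
by constants. Up to a translation, this is a competitor for the value of
$\varphi_j(y_j^+-y_j^-)$ on $Y_i$. Summing over $i$, we get
\[
\F_j(w_j)\ge\frac1\d\int_{\o^{+\d}\cup\o^{-\d}}W(Dv_j)\,dx
+\int_{\o_j}\varphi_j(y_j^+-y_j^-)\,dx_\a-C\theta_j .
\]
Along a subsequence $y_j^\pm\to u^\pm$ almost everywhere. Apply \eqref{layers} and
Fatou's lemma, and then let $k\to\infty$.

\subsection{The limsup inequality}
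Let $v^\pm\in W^{1,p}(\o)\cap L^\infty(\o)$ and $\nu^\pm\in C_c^\infty(\o)$. Set
$u_j=v^\pm+x_n\nu^\pm$ in $\o^{\pm\d}$. These functions are uniformly bounded,
$|Du_j|\le|Dv^\pm|+C$, and their energy in each layer tends to
$\int_\o W(Dv^\pm|\nu^\pm)$. Define $y_j^\pm$ using $s_i=\rho$. We modify $u_j$ as
follows.
\begin{itemize}
\item If $i\in Z_j$, cut at $\rho$ on both sides. Inside $(x_i,0)+D_\rho$, replace
the function by $y_j^-$ plus a translated minimizer for $\varphi_j(y_j^+-y_j^-)$.
\item If $i\notin Z_j$, multiply by $\psi(x-(x_i,0))$, where $\psi$ is given by
Lemma \ref{poinc}(iv) for the radii $r,\rho$.
\end{itemize}
The result $\bar u_j$ belongs to $W^{1,p}(\Omega_j)$. It differs from $u_j$ only
over the set $G_j=\o\cap\bigcup_i(x_i+B^d_{2\rho})$, and $|G_j|\to0$.

Let $n_j$ be the number of cubes $Y_i$ that meet $\o$ but are not contained in it.
Since $|\partial\o|=0$, we have $n_j\e^d\to0$. By Lemmas \ref{join} and
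\ref{poinc}(iv),
\begin{align*}
\F_j(\bar u_j)\le{}&\frac1\d\int_{\o^{+\d}\cup\o^{-\d}}W(Du_j)\,dx
+\int_{\o_j}\varphi_j(y_j^+-y_j^-)\,dx_\a\\
&+C\int_{G_j}\big(1+|Dv^+|^p+|Dv^-|^p\big)dx_\a+Cn_j\e^d\,\R_j(r,\rho)^{1-p}.
\end{align*}
The last two terms vanish in the limit. The second tends to
$\int_\o\varphi(v^+-v^-)$, by Lemma \ref{discrete} and the boundedness of $y_j^\pm$.

The inserted minimizers have uniformly bounded $\D_j$. Poincar\'e's inequality on
horizontal slices therefore gives
\[
\frac1\d\sum_{i\in Z_j}\int_{(x_i,0)+D_\rho^\pm}|\bar u_j-y_j^\pm|^p\,dx\le C\rho^p .
\]
Elsewhere $\bar u_j$ is uniformly bounded. As $|G_j|\to0$, it follows that
$\bar u_j\to(v^+,v^-)$. Optimizing in $\nu^\pm$ by (F4), we obtain
\[
\Gamma\text{-}\limsup_j\F_j(v^+,v^-)\le\int_\o\big(\overline W(Dv^+)
+\overline W(Dv^-)+\varphi(v^+-v^-)\big)dx_\a .
\]
The left side is lower semicontinuous in $L^p$, and $\int_\o\varphi(v^+-v^-)$ is
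continuous in $L^p$. By truncation the inequality extends to all
$v^\pm\in W^{1,p}(\o)$, and by (F1) we may replace $\overline W$ with $W_0$. This
proves Proposition \ref{gamma}.\qed

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\R>0$. Every subsequence has a further subsequence with admissible radii,
along which $\R_j(r,\rho)\to\R$. Lemma \ref{bounds}, the Ascoli--Arzel\`a theorem
and Proposition \ref{gamma} give (iii). If $\R=+\infty$, they give $\varphi=0$
along all such subsequences, which proves (ii).

Let $\R=0$, and let $u_j\to(u^+,u^-)$ have bounded energy. Lemma \ref{discrete}
applies with $s_i=r$, and Lemma \ref{poinc}(ii) gives
$\|y_j^+-y_j^-\|_{L^p}^p\le C\R_j^{p-1}\to0$. Thus $u^+=u^-$, and \eqref{layers} is
the liminf inequality. For the limsup inequality use $v+x_n\nu$ in both layers,
and then (F4) and (F1).
\end{proof}

\section{Representation of the interfacial energy density}\label{S7}

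From now on $0<\R<+\infty$; in particular $r/\e\to0$. By Proposition \ref{gamma},
it suffices to compute $\lim\varphi_j$ for one admissible sequence.

\subsection{The contribution of the hole}

\begin{prop}\label{neck}
Suppose that $p<n$ and that the limits \eqref{data1} exist, with
$0<\kappa<\infty$. If $N_j\to\infty$ slowly enough, then
$\Phi_j(N_jr;\cdot)\to\kappa\varphi^{(\ell)}$ locally uniformly.
\end{prop}

\begin{proof}
Fix $N\ge2$, with $N\ell>1$ if $\ell>0$. Let $\varphi^{(\ell)}_N$ be defined like
$\varphi^{(\ell)}$, but with the constant values imposed for $|x|\ge N$ if
$\ell=0$, and for $|x_\a|\ge N$ if $\ell>0$. Since $g(0)=0$, these functions
decrease to $\varphi^{(\ell)}$ as $N\to\infty$. Changing variables, for large $j$
we have
\begin{align*}
\Phi_j(Nr;z)&=\frac{r^{n-p}}{\d\e^d}\min\int_{B^n_N\setminus K}W_{1/r}(D\zeta)
&&\text{if }\ell=0,\\
\Phi_j(Nr;z)&=\frac{r^{d-p}}{\e^d}\min\int_{(B^d_N\times(-1,1))\setminus K}
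W_{1/r}\Big(D_\a\zeta\,\Big|\,\frac r\d D_n\zeta\Big)&&\text{if }\ell>0.
\end{align*}
We claim that the minima tend to $\varphi_N^{(\ell)}(z)$. The minimizers are
bounded in $W^{1,p}$, and the trace conditions pass to weak limits.

If $\ell<\infty$, the lower bound follows from Lemma \ref{stab} on each half of
the domain, and the upper bound follows by using a fixed competitor.

If $\ell=\infty$, the weak limit is independent of $x_n$ on each half. Lemma
\ref{stab}, with $f_j(F)=\overline{W_{1/r}}(\overline F)$, gives the lower bound.
For the upper bound use $\zeta^\pm+(\d/r)x_n\nu^\pm$ and (F4). Then apply (F1)
separately in $B_1^d$ and in $B_N^d\setminus\overline{B_1^d}$, with the same
approximation for both signs in $B_1^d$. This proves the claim.

By \eqref{doubling}, $\R_j(r,2r)$ is bounded away from $0$. So the functions
$\Phi_j(Nr;\cdot)$ are locally equi-Lipschitz, uniformly in $N$, by Lemma
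\ref{bounds}. A diagonal argument completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i), and of (ii) for $a=0$]
By \eqref{scales}, $0<\kappa<\infty$. If $p=n-1$ and $a=0$, then $b>0$, whence
$\ell=0$ and $\kappa=b^{1-p}$. Using \eqref{scales} with $Nr$ in place of $r$, we
see in all these cases that
\[
\lim_{N\to\infty}\limsup_j\R_j(Nr,\e)=0 .
\]
Moreover $\ell>0$ occurs only if $p<d$, and then $d\ge2$. Hence $\rho=N_jr$ is
admissible when $N_j\to\infty$ slowly, and Proposition \ref{neck} applies.
\end{proof}

\subsection{The logarithmic zones}
Let $p\in\{n-1,n\}$ and $a>0$. Set
\[
\rho=e^{-\sqrt L},\qquad t_j=e^{\sqrt L-L}.
\]
If $p=n-1$, then $L\sim a\e^{-dq}$ and $\max\{r,\d\}\ll t_j\ll\rho\ll\e$. If $p=n$,
then $L\sim a(\d\e^d)^{-q}$ and $r\ll t_j\ll\rho\ll\hat\d$. In both cases, for
large $j$, all radii in $[t_j,\rho]$ are cutting radii and
\begin{equation}\label{logres}
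\R_j(s,t)=\frac{a_j}L\log\frac ts\qquad\text{for }e^{-L}\le s\le t\le2\rho .
\end{equation}
Also $\R_j(\rho,\e)\le a_j/\sqrt L+o(1)$, so $(\rho_j)$ is admissible. We fix one
of the two sides and omit the sign $\pm$.

The competitor $z\log|y|$, and H\"older's inequality along rays, give
\begin{equation}\label{hbounds}
c^{-1}|z|^p-c\le h_T(\lambda,z)\le c(1+|z|^p)\qquad(T\ge2,\ \lambda\ge e^T).
\end{equation}
For $\lambda\ge\lambda_0>0$ the same bounds hold with constants depending on $T$
and $\lambda_0$. Adding $(z'-z)\log|y|$ to a minimizer and using (F3), we see that
$h_T(\lambda,\cdot)$ is locally Lipschitz, uniformly in $\lambda\ge\lambda_0$.
Finally,
\begin{equation}\label{scaling}
h_T(\lambda,sz)=s^ph_T(s\lambda,z),\qquad
h_T^*(\lambda,s^{p-1}\xi)=s^ph_T^*(s\lambda,\xi)\qquad(s>0).
\end{equation}

\begin{lemma}[One annulus]\label{block}
Fix $T\ge2$. For $t_j\le s\le e^{-T}\rho$ and $\lambda=1/(sL)$,
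\[
a_j^{p-1}\Psi_j\big(s,e^Ts;Tz/L\big)=\frac TL\big(h_T(\lambda,z)+\epsilon_j(s,z)\big),
\]
where $\epsilon_j\ge0$, and $\epsilon_j\to0$ uniformly in $s$ and locally
uniformly in $z$.
\end{lemma}

\begin{proof}
If $p=n$, the substitution $u(x)=L^{-1}w(x/s)$ gives the identity with
$\epsilon_j=0$. If $p=n-1$, put $u(x)=L^{-1}w(x_\a/s,x_n/\d)$. The left side
becomes $1/L$ times
\begin{equation}\label{thin}
\min\int_{U_T\times(0,1)}W_\lambda\Big(D_\a w\,\Big|\,\frac s\d D_nw\Big)dy,
\end{equation}
with lateral values $0$ and $Tz$. (For the lower side, replace $(0,1)$ by
$(-1,0)$.) Almost every horizontal slice of $w$ is a competitor for
$h_T(\lambda,z)$, and $W_\lambda(F)\ge V_\lambda(\overline F)$. Hence
$\epsilon_j\ge0$.

To prove uniform convergence, take any $s_j\in[t_j,e^{-T}\rho]$ and $z_j\to z$.
Then $\d/s_j\to0$ and $\lambda_j\ge e^{\sqrt L}/L\to\infty$. Along a subsequence,
$W_{\lambda_j}\to f$ locally uniformly. Let $I$ be the minimum of
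$\int_{U_T}\Q\overline f(Dw)$ with boundary values $0$ and $Tz$. By Lemma
\ref{stab}, $V_{\lambda_j}=\Q\overline{W_{\lambda_j}}\to\Q\overline f$ and
$\liminf Th_T(\lambda_j,z_j)\ge I$. On the other hand, test \eqref{thin} with
\[
w(y_\a)+(z_j-z)\log|y_\a|+(\d/s_j)\,y_n\nu(y_\a),\qquad\nu\in C_c^\infty(U_T),
\]
where $w$ has boundary values $0$ and $Tz$. The energies tend to
$\int_{U_T}f(Dw|\nu)$. By (F4) and (F1), the upper limit of \eqref{thin} is at most
$I$. Thus $\epsilon_j(s_j,z_j)\to0$.
\end{proof}

\begin{prop}\label{logzone}
Suppose that the limits $M_T$ exist. Then $H_j:=a_j^{p-1}\Psi_j(t_j,\rho;\cdot)$
converges locally uniformly to a convex, positively $p$-homogeneous function $h$
with $h(z)\asymp|z|^p$. Moreover, with $C$ independent of $T$,
\begin{equation}\label{rate}
h(z)\le M_T^*(z)\le h(z)+\frac CT(1+|z|^p).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{bounds} and \eqref{logres}, the $H_j$ are locally equi-Lipschitz and
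$H_j(z)\le C(1+|z|^p)$. Let $h$ be the limit of a subsequence. It suffices to
prove the stated properties for $h$, since \eqref{rate} determines it.

Fix $T$ and let $N=\lfloor(L-2\sqrt L)/T\rfloor-3$. For $\tau\in[T,2T]$ set
\[
s_i=t_je^{\tau+iT},\quad\lambda_i=\frac1{s_iL}\quad(0\le i\le N),\qquad
G_{j,\tau}(\xi)=\frac TL\sum_{i=0}^{N-1}h_T^*(\lambda_i,\xi).
\]
Both $\log(s_0/t_j)$ and $\log(\rho/s_N)$ lie in $[T,3T]$. Since $NT/L\to1$,
\eqref{hbounds} shows that, for large $j$, the convex functions $G_{j,\tau}$ and
$G^*_{j,\tau}$ are locally bounded and superlinear, uniformly in $j$, $\tau$ and
$T$. As $\tau$ varies, the numbers $\log\lambda_i$, $i<N$, sweep out a subinterval
of $(0,L)$ of length $NT$. Therefore
\begin{equation}\label{average}
\frac1T\int_T^{2T}G_{j,\tau}(\xi)\,d\tau\longrightarrow M_T(\xi).
\end{equation}
Below, $o(1)$ refers to $j\to\infty$ with $T$ fixed, and is uniform in $\tau$.

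\smallskip
{\bf Step 1: Lower bound.} Let $u$ be a minimizer for $H_j(z)$, extended by
constants. Its integral $\D_j$ is at most $C(1+|z|^p)$. Cut $u$ at all the radii
$s_0,\dots,s_N$; the shells are disjoint because $e^T>4$. The energy increases by
at most $c\eta_j(\tau)+c\theta_j$, where $\eta_j(\tau)=\sum_i\D_j(u;A_{s_i})$. A
given point lies in one of the shells only for a set of $\tau$ of measure at most
$\log4$. Hence
\[
\frac1T\int_T^{2T}\eta_j(\tau)\,d\tau\le\frac CT(1+|z|^p).
\]
Put $z_i=(L/T)(\av u_{s_{i+1}}-\av u_{s_i})$ and $z'=(T/L)\sum_{i<N}z_i$. We have
$\av u_{t_j}=0$ and $\av u_{2\rho}=z$. So Lemma \ref{poinc}(i) and \eqref{logres}
give $z'=z+o(1)$. By Lemma \ref{block} and the Fenchel inequality,
\[
H_j(z)+C\eta_j(\tau)+o(1)\ge\frac TL\sum_{i<N}h_T(\lambda_i,z_i)
\ge G_{j,\tau}^*(z')=G_{j,\tau}^*(z)+o(1).
\]
Averaging in $\tau$, we obtain
\begin{equation}\label{low}
\frac1T\int_T^{2T}G^*_{j,\tau}(z)\,d\tau\le H_j(z)+\frac CT(1+|z|^p)+o(1).
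\end{equation}

{\bf Step 2: Upper bound.} Let $z$ range in a bounded set, and choose
$\xi\in\partial G_{j,\tau}^*(z)$; it is uniformly bounded. Let $K_i$ be the set of
maximizers of $y\mapsto\xi\cdot y-h_T(\lambda_i,y)$. By \eqref{hbounds}, these sets
are nonempty, compact and uniformly bounded. Moreover
$\partial h_T^*(\lambda_i,\xi)={\rm co}\,K_i$, so that
\[
z\in\partial G_{j,\tau}(\xi)=\frac TL\sum_{i<N}{\rm co}\,K_i .
\]
The Shapley--Folkman lemma \cite{St} states that a point of a sum
$\sum{\rm co}\,K_i$ in $\Rb^m$ has a representation in which all but at most $m$
summands lie in the corresponding $K_i$. Hence there are $z_i\in K_i$ such that
$z'=(T/L)\sum z_i$ satisfies $|z'-z|\le CT/L$.

Take minimizers for $\Psi_j(s_i,s_{i+1};Tz_i/L)$, and add constants so that they
match on the interfaces. Extend the result by $0$ inwards and by $z'$ outwards. By
Lemma \ref{block},
\[
H_j(z')\le\frac TL\sum_{i<N}h_T(\lambda_i,z_i)+o(1)
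=\xi\cdot z'-G_{j,\tau}(\xi)+o(1).
\]
Since $\xi\cdot z-G_{j,\tau}(\xi)=G^*_{j,\tau}(z)$, it follows that
\begin{equation}\label{up}
H_j(z)\le G_{j,\tau}^*(z)+o(1)\qquad\text{locally uniformly in }z.
\end{equation}

{\bf Step 3: Conclusion.} The left side of \eqref{low} is convex in $z$. By
\eqref{low} and \eqref{up}, it tends to $h(z)$ as $j\to\infty$ and then
$T\to\infty$. Hence $h$ is convex.

For fixed $\xi$, the supremum in
$G_{j,\tau}(\xi)=\sup_z(\xi\cdot z-G_{j,\tau}^*(z))$ is attained in a fixed ball.
So \eqref{up} gives $G_{j,\tau}(\xi)\le h^*(\xi)+o(1)$. By \eqref{average},
$M_T\le h^*$, and thus $h=h^{**}\le M_T^*$. Inserting
$G^*_{j,\tau}(z)\ge\xi\cdot z-G_{j,\tau}(\xi)$ in \eqref{low} gives the other
inequality in \eqref{rate}.

Shifting $t$ by a constant does not change the limit of the averages in
\eqref{data2}. So \eqref{scaling} yields $M_T(s^{p-1}\xi)=s^pM_T(\xi)$, and $M_T^*$
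and $h$ are positively $p$-homogeneous. Together with \eqref{hbounds}, this gives
$h(z)\asymp|z|^p$.
\end{proof}

\subsection{The cases $p=n-1$ and $p=n$}

\begin{proof}[Proof of Theorem \ref{T2}(ii) for $a>0$]
Keep $\rho$ and $t_j$ as above. Suppose first that $b>0$. Then $p=n-1$, $\ell=0$,
$\kappa=b^{1-p}$ and $e^{-L}=\d$. Choose $s_j=N_jr$ as in Proposition \ref{neck},
with $s_j\ll\d$. For fixed $k$,
\begin{equation}\label{gap}
\R_j(4^{-k}s_j,4^kt_j)\le c\,b_j(4^k/N_j)^q+\frac{a_j}L\big(\sqrt L+k\log4\big)\to0 .
\end{equation}

Given $z^\pm$, glue minimizers of the three cell problems below, using the
constants $z-z^+$ and $-z^-$ in the upper and lower parts of
$D_{t_j}\setminus D_{s_j}$. This gives
\[
\varphi_j(z)\le\Psi_j^+(t_j,\rho;z^+)+\Psi_j^-(t_j,\rho;z^-)
+\Phi_j(s_j;z-z^++z^-)+c\theta_j .
\]
By Propositions \ref{neck} and \ref{logzone}, $\limsup\varphi_j(z)$ is at most the
right side of \eqref{series}.

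Conversely, let $u$ be a minimizer for $\varphi_j(z)$; its integral $\D_j$ is
bounded. Cut $u$ on both sides at some $s\in\{4^{-1}s_j,\dots,4^{-k}s_j\}$ and at
some $t\in\{4t_j,\dots,4^kt_j\}$, at a total cost of at most $C/k+o(1)$. Put
$z_j^+=z-\av u_t^+$ and $z_j^-=-\av u_t^-$. These are bounded, by Lemma
\ref{poinc}(i). Discard the energy between $s$ and $t$, and extend the three
remaining pieces by constants. We obtain
\[
\varphi_j(z)+\frac Ck+o(1)\ge\Psi_j^+(t_j,\rho;z_j^+)+\Psi_j^-(t_j,\rho;z_j^-)
+\Phi_j\big(s_j;\av u_s^+-\av u_s^-\big).
\]
By \eqref{gap} and Lemma \ref{poinc}(i),
$\av u_s^+-\av u_s^-=z-z_j^++z_j^-+o(1)$. Let $j\to\infty$, along a subsequence
that realizes $\liminf\varphi_j(z)$ and on which $z_j^\pm$ converge. Then let
$k\to\infty$. This gives the opposite inequality. The minimum in \eqref{series} is
attained by continuity and coercivity.

If $b=0$, then $\R_j(r,4^kt_j)\to0$. For the upper bound take $z^+-z^-=z$, and use
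the constant $-z^-$ in $D_{t_j}$. For the lower bound cut only at $t$; Lemma
\ref{poinc}(i),(ii) gives $z_j^+-z_j^-\to z$.

In both cases the convergence of $\varphi_j$ is locally uniform by Lemma
\ref{bounds}, and Proposition \ref{gamma} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
The function $V^\infty$ is positively $p$-homogeneous. Let $k_T(z)$ be the
expression under the limit in \eqref{hom}. By Lemma \ref{stab},
$h_T(\lambda,\cdot)\to k_T$ locally uniformly as $\lambda\to\infty$. By
\eqref{hbounds} the Legendre transforms converge too. So $M_T=k_T^*$, and
\eqref{rate} gives $k_T\ge k_T^{**}\ge h$ and $k_T^{**}\to h$ for integer $T$.

Fix such a $T$. By Carath\'eodory's theorem, there is a convex combination
$z=\sum_{l=0}^m\vartheta_lz_l$ with $k_T^{**}(z)=\sum_l\vartheta_lk_T(z_l)$. The
integral of $V^\infty(Dw)$ is invariant under dilations. For large $T'$, stack in
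$U_{T'}$, for each $l$, $\lfloor\vartheta_l(T'-1)/T\rfloor$ dilated minimizers
with increment $Tz_l$. Complete them by a function affine in $\log|y|$, to reach
the value $T'z$; this last piece has bounded energy. Hence
$\limsup_{T'}k_{T'}(z)\le k_T^{**}(z)$, and $k_T\to h$ along the integers. Since
$T^{1-p}k_T$ is nonincreasing, \eqref{hom} holds for real $T$ as well.

In the coordinates $(t,y)\mapsto e^ty$, $y\in\Sigma$, the energy is
\[
\int_0^T\!\!\int_\Sigma V^\infty(\partial_tw\otimes y+\nabla_\Sigma w)\,
d\mathcal H^{p-1}dt .
\]
If $V^\infty$ is convex, Jensen's inequality in $t$ bounds $k_T(z)$ from below by
the right side of \eqref{cell}. For the opposite bound use $w=tz+\chi(t)v(y)$,
where $\chi$ vanishes at $0$ and $T$, equals $1$ on $[1,T-1]$, and has $|\chi'|\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Formula \eqref{cell} gives $h^\pm(z)=2\pi|z|^2$. In the problem defining
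$\varphi^{(0)}$, we may average $\zeta(x)$ with $z-\zeta(x_\a,-x_n)$, and so assume
$\zeta=z/2$ on the unit disc. The capacitary potential of this disc in $\Rb^3$ has
Dirichlet integral $8$, so $\varphi^{(0)}(z)=2|z|^2$. Along any subsequence on
which $a$ and $b$ exist, \eqref{series} yields
$\varphi(z)=|z|^2/(a/\pi+b/2)=|z|^2/\varrho$.
\end{proof}

\begin{rmk}\label{counter}
At the critical exponent, the data $g,\ell,a,b$ do not determine the
$\Gamma$-limit. Take $n=3$, $p=2$ and
\[
W(F)=\big(2+\sin\log\log(e+|F|)\big)|F|^2,\qquad
L_j=e^{\pi j},\quad r_j=\d_j=e^{-L_j},\quad\e_j=L_j^{-1/2}.
\]
Put $A(t)=2+\sin\log t$. By Lemma \ref{stab},
$W_\lambda(F)-A(\log\lambda)|F|^2\to0$ locally uniformly as $\lambda\to\infty$.
Thus $g(F)=2|F|^2$, $\ell=a=1$ and $b=0$ along the whole sequence. Likewise
$h_T^*(e^t,\xi)-|\xi|^2/(8\pi A(t))\to0$ as $t\to\infty$. Substituting
$t=L_je^{-s}$ in \eqref{data2}, we find $\varphi(z)=\pi|z|^2/J_-$ for even $j$ and
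$\varphi(z)=\pi|z|^2/J_+$ for odd $j$, where
\[
J_\pm=\int_0^\infty\frac{e^{-s}\,ds}{2\pm\sin s},\qquad
J_--J_+=\frac1{1+e^{-\pi}}\int_0^\pi\frac{2e^{-s}\sin s}{4-\sin^2s}\,ds>0 .
\]
In particular, the extraction in Theorem \ref{T1}(iii) cannot be avoided.
\end{rmk}

\section{Conclusions}

For a periodic sieve between two thin films with standard growth $1<p<\infty$, the
cell resistance classifies all limits, and Theorem \ref{T2} describes the
interfacial energy whenever there is one. At $p=n-1$ the hole and the membranes can
contribute simultaneously. The membranes then contribute through a convex density
that depends on $W$ at all large scales.

We have not treated linear growth. Nor have we treated energies that control only
the symmetric gradient, as in linearized elasticity, since they violate
\eqref{growth}. Our holes are periodic and identical, so the results of \cite{Ba}
on random sieves are not contained in ours.

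\end{document}
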